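\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Path}{\textsc{Path}}
\newcommand{\Trail}{\textsc{Trail}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\hr}{h_{\mathrm r}}
\newcommand{\hb}{h_{\mathrm b}}
\newcommand{\mr}{m_{\mathrm r}}
\newcommand{\mb}{m_{\mathrm b}}
\newcommand{\Ur}{U_{\mathrm r}}
\newcommand{\Ub}{U_{\mathrm b}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{No Effective Dichotomy for Regular Simple Paths and Trails\\ in Undirected Graphs}
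\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every regular language defines the problem of finding, between two vertices
of an edge-labeled graph, a simple path (or a trail) whose label is in that
language. For directed graphs, decidable criteria tell which languages make
this problem tractable and which make it $\NP$-complete. For undirected graphs,
the classification was left open by Martens and Popp.
We prove that no decidable criterion exists, unless $\PTIME=\NP$.
From an instance of Post's correspondence problem, we compute a regular language
on three letters whose simple path and trail problems are $\NP$-complete if the
instance has a solution, and are in $\PTIME$ if it has none.
\end{abstract}

\section{Introduction}

\paragraph{Regular path queries.}

A regular path query asks whether two vertices of an edge-labeled graph are
joined by a walk whose label belongs to a given regular language. Such queries
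are the basic means of navigation in graph databases. If all walks are allowed,
they reduce to reachability in the product of the graph with an automaton.
However, query languages often allow only \emph{simple paths}, which repeat no
vertex, or \emph{trails}, which repeat no edge. The problem may then be
$\NP$-complete for a fixed language~\cite{MW95}, and one would like to know
for which languages this happens.

\paragraph{Directed graphs and undirected graphs.}

In directed graphs, the question is settled. Bagan, Bonifati and
Groz~\cite{BBG20} proved that the simple path problem of each regular language is
in $\mathsf{AC}^0$, $\mathsf{NL}$-complete or $\NP$-complete. Martens, Niewerth and
Popp~\cite{MNP23} did the same for trails. In both cases, an algorithm finds the
complexity of a language from an automaton that recognizes it.

In undirected graphs, tractable languages are much more varied. For instance,
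simple paths of even length can be found in polynomial time, whereas this task is
$\NP$-complete in directed graphs~\cite{LP84}. Martens and Popp~\cite{MP22}
identified several tractable and intractable families, using tools that range up
to the theory of graph minors. They left open the problem of classifying all
regular languages, both for simple paths and for trails.

\paragraph{Our contributions.}

We show that no effective classification exists. Unless $\PTIME=\NP$, no algorithm
can tell apart the regular languages whose undirected simple path problem is in
$\PTIME$ from those for which it is $\NP$-complete. The same holds for trails, and
three letters suffice.

Our use of labels echoes an idea of Bouyer and Jug\'e~\cite{BJ17}, who simulated
directed Dyck reachability in undirected graphs. They replace edges by gadgets
whose labels betray, through a short factor, a path that crosses a \emph{lock} in
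the wrong direction. Such paths are rejected by the Dyck language. We also use
labels to orient an undirected graph and to expose bad moves through short factors,
but our language \emph{accepts} the paths that contain these factors. This turns a
constraint on paths into a constraint on graphs: in a negative instance, the bad
moves must be impossible.

Some of our factors go around a short cycle, so that they are impossible only if
the cycle really closes up. We use them to force two paths that touch each other
to be zipped together in two different ways, thereby spelling a solution of Post's
correspondence problem. If a solution exists, the zipped structure is a gadget from
which $\NP$-hardness follows. If none exists, conflicts between the two paths are
so limited that a simple propagation algorithm resolves them. The main difficulty
is that a bad move is noticed only if it extends to a simple path between the two
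marked vertices, in a graph over which we have no control.

\paragraph{Related works.}

The closest work is~\cite{MP22}. It points out that a classification must cover
paths whose length is prescribed modulo a constant, a problem that goes back
to~\cite{APY91} and was since solved by Liu and Yoo~\cite{LY25}. Paths with forbidden
transitions are classified in~\cite{Sze03}. For unrestricted walks in undirected
graphs, the border between $\mathsf{L}$ and $\mathsf{NL}$ is studied in~\cite{KMS26}.
To our knowledge, no undecidability result was known for any of these
classification problems.

Two ingredients are borrowed. Forcing a structure to encode a computation by
forbidding patterns of distinct elements is the method of Feder and
Vardi~\cite{FV98} for monotone monadic SNP with inequalities; there, patterns are
seen wherever they occur. Our hardness proof follows the classical reduction from
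satisfiability to disjoint paths, in the style of~\cite{EIS76}.

\section{Definitions}

\subsection{Simple path and trail problems}

Graphs are finite and undirected, may have loops and parallel edges, and carry
one letter on each edge. The \emph{label} of a walk is the word read along its
edges. A walk is a \emph{trail} if its edges are distinct, and a \emph{simple path},
or just a \emph{path}, if its vertices are distinct. If $x$ and $y$ lie on a path
$P$, then $P[x,y]$ is the part of $P$ that goes from $x$ to $y$; it is traversed
backwards if $y$ comes first. Disjoint paths are paths with no common vertex.

Let $L$ be a regular language. The problem $\Path(L)$ asks, given a graph $G$ and
two vertices $s$ and $t$, whether some simple path from $s$ to $t$ has its label in
$L$. The problem $\Trail(L)$ is the same question for trails. Both are in $\NP$.

\subsection{Connectivity}

We use the following classical facts, for which we refer to~\cite{Wes01}.
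The first two are forms of Menger's theorem, and the existence of the paths they
mention can be decided in polynomial time by computing a flow.

\begin{description}
\item[(M1)] There exist two disjoint paths from a set $X$ to a set $Y$ if and only if
no single vertex meets all paths from $X$ to $Y$.
\item[(M2)] Assume that $x$, $y$, $s$ and $t$ lie in one connected component, and that
no single edge separates $\{x,y\}$ from $\{s,t\}$. Then there exist two edge-disjoint
paths that start at $x$ and $y$, one ending at $s$ and the other one at $t$.
Here, $x=y$ is allowed.
\item[(E)] A $2$-edge-connected graph can be built from any of its cycles by adding
\emph{ears} one by one, all intermediate graphs being $2$-edge-connected. An ear is a
path or a cycle whose edges and inner vertices are new, and whose ends are old. The
same holds for $2$-connected graphs, with ears whose two ends are distinct.
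\item[(K)] The edges of a bipartite graph of maximal degree $3$ can be labeled with
three letters so that edges with a common end get distinct letters.
\end{description}

\subsection{Main result}

A \emph{correspondence instance} is a list
$\calI=(\alpha_1,\beta_1),\ldots,(\alpha_n,\beta_n)$ of pairs of non-empty words
over $\{\mathsf a,\mathsf b\}$. It is \emph{solvable} if
$\alpha_{i_1}\cdots\alpha_{i_k}=\beta_{i_1}\cdots\beta_{i_k}$ for some non-empty
sequence $i_1,\ldots,i_k$. Solvability is undecidable~\cite{Pos46}.

\begin{theorem}
\label{thm:main}
From a correspondence instance $\calI$, one can compute a finite automaton for a
language $L$ over a three-letter alphabet, with the following properties.
If $\calI$ is solvable, then $\Path(L)$ and $\Trail(L)$ are $\NP$-complete.
If $\calI$ is not solvable, then $\Path(L)$ and $\Trail(L)$ are in $\PTIME$.

Consequently, unless $\PTIME=\NP$, no decidable property of regular languages holds
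whenever $\Path(L)$ is in $\PTIME$ and fails whenever $\Path(L)$ is $\NP$-complete.
The same is true of $\Trail(L)$.
\end{theorem}

\begin{remark}
Unsolvable instances are not recursively enumerable. Hence, if $\PTIME\neq\NP$,
no recursively enumerable list of tractable cases is complete either. The theorem
also applies to two-way queries in directed graphs, since such queries may
ignore the orientation of edges. It does not exclude a non-effective dichotomy,
and it says nothing about two-letter alphabets.
\end{remark}

\section{The language of a correspondence instance}

We fix an instance $\calI$ for the rest of the paper. The language $L$ is defined
from a finite graph $\Gamma$, called the \emph{template}, which contains a red and a
blue directed graph. Red paths spell the words $\alpha_i$, blue paths spell the words
$\beta_i$, and the two colors can meet only in small squares.

\subsection{The template}

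Our \emph{symbols} are the markers $\vdash$ and $\dashv$, the indices $1,\ldots,n$,
and the letters $\mathsf a$ and $\mathsf b$. Consider the red expression and the blue
expression
\[
{\vdash}\,(1\alpha_1+\cdots+n\alpha_n)^+\,{\dashv}
\qquad\text{and}\qquad
{\vdash}\,(1\beta_1+\cdots+n\beta_n)^+\,{\dashv}.
\]
A red or blue \emph{position} is an occurrence of a symbol in the corresponding
expression. We write $\xi\to\xi'$ if the position $\xi'$ may be read immediately after
$\xi$. A \emph{type} is a pair $\tau=(\xi,\eta)$ made of a red and a blue position that
carry the same symbol. Each marker occurs in exactly one type, which we also denote by
$\vdash$ or $\dashv$.

For each type $\tau$, the template contains a \emph{square}, which is a cycle on four
\emph{corners} $\tau_1,\tau_2,\tau_3,\tau_4$. We say that $\tau_i$ is a corner $i$, and
that it is odd or even according to the parity of $i$. The edges of the square carry
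red and blue \emph{arcs}:
\[
\text{red: }\ \tau_1\to\tau_2\to\tau_3\to\tau_4,
\qquad\qquad
\text{blue: }\ \tau_2\to\tau_1\to\tau_4\to\tau_3 .
\]
The edges $\tau_1\tau_2$ and $\tau_3\tau_4$ are called \emph{rungs}. Each rung carries
one arc of each color, and these arcs have opposite directions; see
Fig.~\ref{fig:square}.

The template also contains two \emph{hubs} $\hr$ and $\hb$, joined by an uncolored
\emph{middle edge}, and the following \emph{links}, where $\tau=(\xi,\eta)$ and
$\tau'=(\xi',\eta')$:
\begin{itemize}
\item red links from $\hr$ to ${\vdash}_1$, from ${\dashv}_4$ to $\hr$, and from
$\tau_4$ to $\tau'_1$ whenever $\xi\to\xi'$;
\item blue links from $\hb$ to ${\vdash}_2$, from ${\dashv}_3$ to $\hb$, and from
$\tau_3$ to $\tau'_2$ whenever $\eta\to\eta'$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,
  v/.style={circle,draw,thin,inner sep=1.5pt}]
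\node[v] (a1) at (0,1.6) {$\tau_1$};
\node[v] (a2) at (0,0) {$\tau_2$};
\node[v] (a3) at (2.2,0) {$\tau_3$};
\node[v] (a4) at (2.2,1.6) {$\tau_4$};
\draw[red,->] (-1.2,1.6) -- (a1);
\draw[red,->] (a1) to[bend left=12] (a2);
\draw[red,->] (a2) -- (a3);
\draw[red,->] (a3) to[bend left=12] (a4);
\draw[red,->] (a4) -- (3.4,1.6);
\draw[blue,dashed,->] (-1.2,0) -- (a2);
\draw[blue,dashed,->] (a2) to[bend left=12] (a1);
\draw[blue,dashed,->] (a1) -- (a4);
\draw[blue,dashed,->] (a4) to[bend left=12] (a3);
\draw[blue,dashed,->] (a3) -- (3.4,0);
\begin{scope}[xshift=7cm]
\node[v] (b1) at (0,1.6) {$\tau_1$};
\node[v] (b2) at (0,0) {$\tau_2$};
\node[v] (b3) at (2.2,0) {$\tau_3$};
\node[v] (b4) at (2.2,1.6) {$\tau_4$};
\draw[gray,thin] (b1) -- (b2);
\draw[gray,thin] (b3) -- (b4);
\draw[->] (-1.2,1.6) -- (b1);
\draw[->] (b1) -- (b4);
\draw[->] (b4) -- (3.4,1.6);
\draw[->] (-1.2,0) -- (b2);
\draw[->] (b2) -- (b3);
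\draw[->] (b3) -- (3.4,0);
\end{scope}
\end{tikzpicture}
\caption{Left: a square with its red (solid) and blue (dashed) arcs; each vertical pair
of arcs is a single edge. Right: two walks that ignore colors can cross the square
without meeting.}
\label{fig:square}
\end{figure}

Each link is a directed path of its color. To keep degrees low, we bundle the links
attached to a given corner into a binary tree that hangs from this corner by one edge;
links are otherwise internally disjoint. By subdividing some edges of links, we also
make $\Gamma$ bipartite, with odd and even corners on opposite sides. Then $\Gamma$ has
maximal degree $3$, and we label it according to~(K). As a result, a walk in $\Gamma$ is
determined by its label and its first vertex, and also by its label and its last vertex.

\subsection{Faults}

The \emph{index track} is the set of types whose symbol is a marker or an index.
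The \emph{letter track} is the set of types whose symbol is a marker or a letter.
Fix a track. A \emph{red arm} is a walk in $\Gamma$ that starts at a corner $\tau_4$,
with $\tau\neq{\dashv}$ in the track, that uses only red arcs and steps
$\tau'_1\to\tau'_4$, and that stops as soon as it enters a square of the track again.
It thus ends at a corner~$1$. A \emph{blue arm} is defined in the same way: it starts at
a corner $\tau_3$, uses blue arcs and steps $\tau'_2\to\tau'_3$, and ends at a
corner~$2$. Since the words $\alpha_i$ and $\beta_i$ are finite and non-empty, there are
finitely many arms.

A \emph{fault} is a walk in $\Gamma$ of one of the following forms, or the reverse of
such a walk:
\begin{description}
\item[(F1)] a closed walk of length $2$ or $4$ along the edges of a square;
\item[(F2)] a walk of length $2$ whose central vertex is not a hub, and whose two edges
carry arcs of the same color that point to this vertex;
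\item[(F3)] a concatenation of four pieces in the following cyclic order, starting with
any of them: a red arm; a rung from a corner $1$ to a corner $2$; a reversed blue arm of
the same track; a rung from a corner $3$ to a corner $4$.
\end{description}
The two edges in (F2) may be equal, and the two ends of a walk (F3) may have different
types. There are finitely many faults, and no inner vertex of a fault is a hub.

Finally, a walk from $\hr$ to $\hb$ is \emph{straight} if it follows red arcs, then
crosses the middle edge, and then follows blue arcs backwards. We define $L$ as the set
of words $w$ such that:
\begin{itemize}
\item $w$ does not label any walk from $\hr$ to $\hb$ in $\Gamma$; or
\item $w$ labels such a walk, and this walk contains a fault or is straight.
\end{itemize}
An automaton for $L$ is clearly computable from $\calI$.

A graph with marked vertices $s$ and $t$ is \emph{sorted} if it comes with a
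label-preserving homomorphism to $\Gamma$ that maps $s$ to $\hr$ and $t$ to $\hb$.
Its vertices, edges and walks then inherit the names of their images: corners, hubs,
rungs, arcs, faults, and so on. A \emph{red path} is a simple path that follows red arcs,
and likewise for blue paths. In a sorted graph, a walk from $s$ to $t$ has its label in
$L$ if and only if it contains a fault or is straight.

\section{Solvable instances}

We start with the easier half of Theorem~\ref{thm:main}. A solution of $\calI$ yields a
gadget in which all faults close up, and which cannot be crossed by both a red and a
blue path.

\begin{proposition}
\label{pro:hard}
If $\calI$ is solvable, then $\Path(L)$ and $\Trail(L)$ are $\NP$-hard.
\end{proposition}

\begin{proof}
Let $i_1,\ldots,i_k$ be a solution, and consider the two sequences of positions that spell
\[
{\vdash}\,i_1\alpha_{i_1}\cdots i_k\alpha_{i_k}\,{\dashv}
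\qquad\text{and}\qquad
{\vdash}\,i_1\beta_{i_1}\cdots i_k\beta_{i_k}\,{\dashv}.
\]
Match their markers, their $j$\textsuperscript{th} indices and their
$j$\textsuperscript{th} letters, for all $j$. Each matched pair is a type, for which we
create a fresh square. Connect these squares by fresh red links in the order of the first
sequence, and by fresh blue links in the order of the second one. The result is our
\emph{gadget}. The squares of each track occur in the same order along both colors.

Now, consider a formula in conjunctive normal form, with variables $x_1,\ldots,x_p$ and
clauses $C_1,\ldots,C_q$. By adding clauses $x_i\vee\neg x_i$, we may assume that all
literals occur. We build a sorted graph $G$ with red hubs $s=y_0,y_1,\ldots,y_p$, blue
hubs $t=z_0,z_1,\ldots,z_q$, and one middle edge $y_pz_q$. Each occurrence of a literal in
a clause $C_j$ gets its own copy of the gadget, inserted between $z_{j-1}$ and $z_j$ by
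means of two blue links. For each literal $x_i$ or $\neg x_i$, the gadgets of its
occurrences are chained from $y_{i-1}$ to $y_i$ by red links, with a fresh red hub between
any two consecutive gadgets.

Every fault in $G$ is a closed walk. For (F1), this holds because the edges of squares
form disjoint cycles of length $4$. A vertex that is not a hub has at most one incoming
and one outgoing arc of each color, so a fault (F2) uses the same edge twice. For the same
reason, an arm leads from a square to the next square of its track in the same gadget.
This next square does not depend on the color, nor does the previous one, so faults (F3)
are closed.

Hence, no simple path contains a fault. Nor does a trail from $s$ to $t$: the end of a
fault (F1) or (F3) is a corner, which has degree $3$ and cannot be visited twice.
Thus, only straight walks matter. Such a walk selects one chain per variable and one
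gadget per clause, and it uses all rungs of the gadgets it crosses. It is a simple path
if no gadget is selected by both colors, and it is not even a trail otherwise. Declaring
false the literals whose chains are selected, we see that $G$ is a positive instance of
either problem if and only if the formula is satisfiable.
\end{proof}

\section{Unsolvable instances}

We now design polynomial-time algorithms for the case where $\calI$ is not solvable.
They first look for walks that leave the template or contain a fault. If there is none,
they look for a straight walk by propagating forced choices. The empty word is in $L$, so
we assume that $s\neq t$.

\subsection{From arbitrary graphs to sorted graphs without faults}

\begin{lemma}
\label{lem:sort}
Given an instance of $\Path(L)$, one can in polynomial time either solve it, or compute an
equivalent sorted instance in which no simple path from $s$ to $t$ contains a fault.
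The same holds for $\Trail(L)$ and trails.
\end{lemma}

\begin{proof}
We reject if $s$ and $t$ are not connected. Otherwise, we add an auxiliary edge $st$, and
we keep only the $2$-connected block (for trails, the $2$-edge-connected component) that
contains this edge. No simple path (or trail) from $s$ to $t$ is lost. Let $G$ be the
remaining graph, without the auxiliary edge. Since $G$ is connected, propagating images
from $s$ tells us whether $G$ can be sorted.

If it cannot, we accept. To justify this, assume that every simple path (or trail) from
$s$ to $t$ has the label of a walk from $\hr$ to $\hb$. We sort $G$ along an ear
decomposition that starts with a cycle through the auxiliary edge. The initial path from
$s$ to $t$ is sorted by assumption. When an ear $E$ is added, (M1) or (M2) provides a simple
path (or trail) $W_1\cdot E\cdot W_2$ from $s$ to $t$, where $W_1$ and $W_2$ lie in the part
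already sorted. Let $\omega$ be the walk from $\hr$ to $\hb$ with the same label.
It starts with the image of $W_1$ and ends with the image of $W_2$, because a walk of
$\Gamma$ is determined by its label and either of its ends. Hence, the rest of $\omega$
extends the homomorphism to $E$.

If $G$ is sorted, we enumerate the simple paths (or trails) of $G$ that are faults. Their
length is bounded, so they are polynomially many. For each of them, a flow computation
decides whether it extends to a simple path (or trail) between $s$ and $t$, in which case we
accept.
\end{proof}

\subsection{From frames to solutions}

In a sorted graph without faults, a red and a blue path may still be in conflict. For
instance, both may have to use the same cut vertex. Our key result is that conflicts are
impossible once each color can get around each vertex it shares with the other color.

\begin{definition}
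A \emph{frame} is a sorted graph $H$ that is the union of a middle edge $\mr\mb$, of two red
paths $R$ and $R'$ from $s$ to $\mr$, and of two blue paths $B$ and $B'$ from $t$ to $\mb$,
such that:
\begin{itemize}
\item each \emph{contact}, i.e., each vertex that lies on paths of both colors, lies on
exactly one of $R$ and $R'$, and on exactly one of $B$ and $B'$;
\item no simple path from $s$ to $t$ in $H$ contains a fault.
\end{itemize}
\end{definition}

\begin{proposition}
\label{pro:frame}
If some frame has a contact, then $\calI$ is solvable.
\end{proposition}

A red or blue path of a frame goes through a square by using four consecutive corners; we
call this a \emph{visit}. A red and a blue visit are identified if they have the same four
vertices. A \emph{block} is the part of a path between two consecutive hubs. The visits of a
block spell a word of the red or blue expression.

The proposition rests on two lemmas, which are proved in the appendix. The first one uses
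faults (F1) and (F2) to extend a contact to a whole square. Such a square can be crossed by
two disjoint walks, as in Fig.~\ref{fig:square}, which gives enough room for the second lemma
to use faults (F3).

\begin{lemma}
\label{lem:square}
In a frame, every common vertex of a red and a blue path belongs to a visit common to these
two paths.
\end{lemma}

\begin{lemma}
\label{lem:track}
In a frame, let $\kappa$ be a visit common to a red and a blue path, and consider a track
that contains its type. Unless $\kappa$ has type $\dashv$, the next visit in this track is
the same on both paths. Unless $\kappa$ has type $\vdash$, so is the previous one.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro:frame}]
By Lemma~\ref{lem:square}, some red path and some blue path have a common visit. Its type
belongs to a track. Going backwards with Lemma~\ref{lem:track}, we reach a common visit of
type $\vdash$. The red and blue blocks that contain it spell words
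${\vdash}\,i_1\alpha_{i_1}\cdots i_k\alpha_{i_k}\,{\dashv}$ and
${\vdash}\,j_1\beta_{j_1}\cdots j_\ell\beta_{j_\ell}\,{\dashv}$.
Going forwards along the index track shows that $(i_1,\ldots,i_k)=(j_1,\ldots,j_\ell)$.
Going forwards along the letter track shows that
$\alpha_{i_1}\cdots\alpha_{i_k}=\beta_{j_1}\cdots\beta_{j_\ell}$.
\end{proof}

\subsection{From simple paths to frames}
\label{sec:prune}

Let $G$ be an instance returned by Lemma~\ref{lem:sort}. To treat both problems at once, we
call \emph{resources} the vertices in the case of $\Path(L)$, and the edges in the case of
$\Trail(L)$. A directed walk can always be shortened to a directed path. Hence, $G$ is
positive if and only if, for some middle edge $\mr\mb$, there exist a red path from $s$ to
$\mr$ and a blue path from $t$ to $\mb$ with no common resource.

For each middle edge, we run the following procedure. Let $\Ur$ and $\Ub$ be two sets that
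initially contain all resources. A red path from $s$ to $\mr$ is \emph{available} if its
resources are in $\Ur$, and a blue path from $t$ to $\mb$ is available if its resources are
in $\Ub$. We apply two rules for as long as possible:
\begin{itemize}
\item if $z\in\Ur\cap\Ub$ lies on all available red paths, remove $z$ from $\Ub$;
\item if $z\in\Ur\cap\Ub$ lies on all available blue paths, remove $z$ from $\Ur$.
\end{itemize}
The procedure \emph{succeeds} if, in the end, both colors have an available path. We accept
$G$ if it succeeds for some middle edge. This takes polynomial time. Two paths with no common
resource remain available throughout, so all positive instances are accepted.

Conversely, assume that the procedure succeeds. Give capacity $1$ to the resources in
$\Ur\cap\Ub$, and infinite capacity to all others. Since no rule applies, the max-flow min-cut
theorem provides available red paths $R$ and $R'$, and available blue paths $B$ and $B'$, such
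that
\begin{equation}
\label{eq:four}
\text{a resource used by both colors lies neither on both $R$ and $R'$, nor on both $B$ and $B'$.}
\end{equation}

\begin{proposition}
\label{pro:path}
If $\calI$ is not solvable, then $\Path(L)$ is in $\PTIME$.
\end{proposition}

\begin{proof}
By~\eqref{eq:four}, the four paths and the middle edge form a frame. It has no contact, by
Proposition~\ref{pro:frame}. Hence, $R$ and $B$ are disjoint, and the instance is positive.
\end{proof}

\subsection{From trails to frames}

For trails, the four paths may share vertices freely. We obtain a frame by pulling them apart,
which requires one more lemma.

\begin{lemma}
\label{lem:trail}
Assume that no trail from $s$ to $t$ contains a fault, and that~\eqref{eq:four} holds for edges.
Let $e$ be an edge common to $R$ and $B$. Then the edges next to $e$ on $R$ are not on $R'$, and
the edges next to $e$ on $B$ are not on $B'$.
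\end{lemma}

\begin{proof}
We treat the red case, the blue one being symmetric. The edge $e=vx$ is a rung. Assume that $R'$
contains the other edge of $R$ at $v$. Then $R'$ contains a rung $e'=vy$, and $e'\neq e$
by~\eqref{eq:four}. The trail $x,e,v,e',y$ is a fault (F1). We show that it extends to a trail
between $s$ and $t$, by applying (M2) to the union of the four paths and of the middle edge,
deprived of $e$ and $e'$. All subpaths mentioned below avoid $e$ and $e'$, and in each case they
connect $x$, $y$, $s$ and $t$. Hence, it suffices to refute the existence of an edge $z$ that
separates $\{x,y\}$ from $\{s,t\}$.

If $v$ is odd, the red paths go from $v$ to $x$ and $y$, and $B$ goes from $x$ to $v$. Thus, $z$
lies on $B[x,t]$. By~\eqref{eq:four}, one of the red paths avoids $z$. Follow this path from $x$
or $y$ to $\mr$, cross the middle edge, follow $B[\mb,v]$, and follow the same red path back to $s$.
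This walk avoids $z$, a contradiction.

If $v$ is even, the red paths go from $x$ and $y$ to $v$, and $B$ goes from $v$ to $x$. Thus, $z$
lies on both $R[x,s]$ and $R'[y,s]$, and therefore not on $B$. The walk made of $B[x,\mb]$, the middle
edge, $R[\mr,v]$ and $B[v,t]$ avoids $z$, a contradiction.
\end{proof}

\begin{proposition}
\label{pro:trail}
If $\calI$ is not solvable, then $\Trail(L)$ is in $\PTIME$.
\end{proposition}

\begin{proof}
Assume that the procedure of Section~\ref{sec:prune} succeeds. Take disjoint copies of $R$, $R'$,
$B$ and $B'$. Identify the first vertices of the two red copies, and their last vertices; do the same
for the blue copies. Whenever two paths use the same edge of $G$, identify the two copies of this edge,
together with their ends. Adding the middle edge, we get a sorted graph $H$ in which the four paths are
still simple. The natural map from $H$ to $G$ is injective on edges, so it maps simple paths to trails.
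Hence, no simple path from $s$ to $t$ in $H$ contains a fault.

A contact of $H$ must come from an end $v$ of an edge $e$ common to a red and a blue path. These two
paths are the only ones that use $e$. Their other edges at $v$ are not rungs, hence carry one color only,
and no other path uses them by Lemma~\ref{lem:trail}. Thus, the contact consists of exactly two copies of
$v$, and $H$ is a frame. By Proposition~\ref{pro:frame}, it has no contact. Hence, $R$ and $B$ have no
common edge in $G$, and the instance is positive.
\end{proof}

Propositions~\ref{pro:hard}, \ref{pro:path} and~\ref{pro:trail} give the first part of
Theorem~\ref{thm:main}. A decidable property as in the second part would hold for $L$ exactly when
$\calI$ is not solvable, and would thus decide Post's correspondence problem. This proves
Theorem~\ref{thm:main}.

\pagebreak
\appendix

\begin{center}
{\LARGE\bfseries Appendix: Proofs of Lemmas~\ref{lem:square} and~\ref{lem:track}}
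\end{center}

\bigskip

We fix a frame $H$. We merge parallel edges that have the same label, which does not affect the
definition of frames. We use two symmetries. First, $R$ and $R'$ may be exchanged, and so may $B$
and $B'$. Second, the definitions are invariant under exchanging the two colors, together with $s$
and $t$, the corners $1$ and $2$, the corners $3$ and $4$, and the words $\alpha_i$ and $\beta_i$.
We also use repeatedly the following consequence of the definition of frames:
\begin{equation}
\label{eq:star}
\text{no vertex of $R\cup B$ lies on both $R'$ and $B'$.}
\end{equation}

Let $F$ be a simple path with distinct ends $x$ and $y$, of which neither $s$ nor $t$ is an inner
vertex. A \emph{plug} of $F$ is a vertex that meets every path from $\{x,y\}$ to $\{s,t\}$ that avoids
the inner vertices of $F$. If $F$ has no plug, then by (M1) it extends to a simple path between $s$
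and $t$. Hence, \emph{every such path $F$ that contains a fault has a plug}.

Our first lemma says that a path that has met the other color cannot be joined by its twin before the
end of the block.

\begin{lemma}
\label{lem:merge}
Let $v$ be a common vertex of $R$ and $B$. The part of $B$ that goes from $v$ to the next hub, this hub
excluded, does not meet $B'$. The same holds for $R$ and $R'$.
\end{lemma}

\begin{proof}
Otherwise, let $w$ be the first vertex of this part that lies on $B'$. Then $w\neq v$, and $w$ lies on no
red path. Let $x$ and $y$ be the predecessors of $w$ on $B$ and $B'$. Since $B[v,x]$ does not meet $B'$,
the walk $x,w,y$ is a simple path and a fault (F2). Let $z$ be a plug. It lies on $B'[y,t]$, hence not on
$B[x,v]$. From $x$, we can reach $s$ by following $B[x,v]$ and then either $R[v,s]$, or $R[v,\mr]$ and
$R'[\mr,s]$. Both walks contain $z$, and $z\neq v$. Thus, $z$ lies on $R$, $R'$ and $B'$, which
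contradicts~\eqref{eq:star}.
\end{proof}

Next, we extend a contact to a rung.

\begin{lemma}
\label{lem:rung}
Every common vertex of $R$ and $B$ is an end of a rung common to $R$ and $B$.
\end{lemma}

\begin{proof}
Call \emph{pocket} a pair $(v,w)$ of common vertices of $R$ and $B$ such that $v$ precedes $w$ on $R$,
$w$ precedes $v$ on $B$, and every path from an inner vertex of $R[v,w]$ or $B[w,v]$ to $\{s,t\}$ meets
$\{v,w\}$. These inner vertices are said to be \emph{inside} the pocket.

\smallskip
\emph{Step 1: every odd common vertex $v$ belongs to a pocket $(v,w)$.}
Let $x$ be the successor of $v$ on $R$, and let $y$ be its predecessor on $B$. Both $vx$ and $vy$ are rungs.
If $x=y$, then $(v,x)$ is a pocket. Otherwise, the path $x,v,y$ is a fault (F1), and has a plug $w$, which
lies on $B[y,t]$. If $w$ were not on $R[x,\mr]$, it would lie on both $R'$ and $B'$, because from $\mr$ we
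can follow $R'$ back to $s$, or cross the middle edge and follow $B'$ back to $t$. This
contradicts~\eqref{eq:star}. Thus, $w$ lies on $R[x,\mr]$. Every inner vertex of $R[v,w]$ or $B[w,v]$ is
joined to $x$ or $y$ by a path that avoids $v$ and $w$, so $(v,w)$ is a pocket.
By symmetry, every even common vertex $w$ belongs to a pocket $(v,w)$.

\smallskip
\emph{Step 2: if $(v,w)$ and $(w,w')$ are pockets, so is $(v,w')$.}
Consider a path to $\{s,t\}$ that avoids $v$ and $w'$, and starts at $w$ or inside one of the two pockets.
It must contain $w$. Since $w$ is a contact, its only neighbors are those it has on $R$ and $B$. Hence, the
vertex that follows $w$ on our path is inside one of the two pockets. The rest of the path then avoids $v$,
$w$ and $w'$, which is impossible.

By extending pockets for as long as possible, we see that every common vertex lies on $R[v,w]$ for some pocket
$(v,w)$ in which $v$ is odd and $w$ is even. It remains to prove that $R[v,w]$ and $B[w,v]$ then consist of a
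single rung.

\smallskip
\emph{Step 3: if $v$ is a corner $1$, then $R[v,w]$ has length at most $2$.}
Let $y$ be the successor of $v$ on $B$, which is a corner $4$. Consider three walks: $B[w,t]$; the walk $B[y,\mb]$
followed by $B'[\mb,t]$; and the walk $B[y,\mb]$ followed by the middle edge and $R'[\mr,s]$. They reach $\{s,t\}$
and avoid $v$ and $w$, except for the first vertex of $B[w,t]$. Hence, they have no vertex inside the pocket. In
particular, the edge $yv$ followed by $R[v,w]$ is a simple path $F$, whose inner vertices are avoided by the three
walks. If $R[v,w]$ has length at least $3$, then $F$ starts with the corners $4,1,2,3,4$, which form a fault (F1).
A plug of $F$ lies on $B[w,t]$, hence not on $B[y,\mb]$, hence on both $B'$ and $R'$. This
contradicts~\eqref{eq:star}.

\smallskip
\emph{Step 4: if $v$ is a corner $3$, then $B[w,v]$ has length at most $2$.}
Let $y$ be the predecessor of $v$ on $R$, which is a corner $2$, and let $F$ be the edge $yv$ followed by $B[v,w]$.
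If $B[w,v]$ has length at least $3$, then $F$ starts with the corners $2,3,4,1,2$. We argue as in Step~3, with the
three walks $R[y,s]$; $R[w,\mr]$ followed by $R'[\mr,s]$; and $R[w,\mr]$ followed by the middle edge and $B'[\mb,t]$.
A plug of $F$ lies on $R[y,s]$, hence not on $R[w,\mr]$, hence on both $R'$ and $B'$, a contradiction.

\smallskip
By symmetry, $B[w,v]$ has length at most $2$ if $w$ is a corner $2$, and $R[v,w]$ has length at most $2$ if $w$ is a
corner $4$. Now, if $v$ is a corner $1$, then the even corner $w$ must be its successor on $R$, which is a corner $2$.
Therefore, $B[w,v]$ has length at most $2$, and $v$ is the successor of $w$ on $B$. If $v$ is a corner $3$, then $w$
must be its predecessor on $B$, which is a corner $4$. Therefore, $R[v,w]$ has length at most $2$, and $v$ is the
predecessor of $w$ on $R$.
\end{proof}

The two following lemmas will serve to prove that a path has no plug. In the first one, subpaths are taken in the
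direction of their arcs.

\begin{lemma}
\label{lem:uncross}
Let $X$ be a subpath of a red path and $Y$ a subpath of a blue path. Assume that each common vertex of $X$ and $Y$ is
an end of a rung contained in both $X$ and $Y$. Then $X\cup Y$ contains two disjoint paths from the first vertices of
$X$ and $Y$ to their last vertices.
\end{lemma}

\begin{proof}
Otherwise, by (M1), some vertex $z$ meets all paths between these two sets of vertices. It lies on both $X$ and $Y$, hence
on a common rung $zz'$, which $X$ and $Y$ traverse in opposite directions. One of them reaches $z'$ before $z$, and the
other one reaches $z'$ after $z$. Following the former up to $z'$ and the latter from $z'$ on avoids $z$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:relay}
Let $F$ be a simple path with distinct ends $x$ and $y$, none of whose inner vertices is a hub. Assume that, after deleting
these inner vertices, there remain two disjoint paths from $\{x,y\}$ to $\{\mr,\mb\}$, and two disjoint paths from $\{s,t\}$
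to $\{x,y,\mr,\mb\}$. Then $F$ has no plug.
\end{lemma}

\begin{proof}
Delete one more vertex $z$. One of the first two paths survives. Thanks to the middle edge, every surviving vertex among $x$,
$y$, $\mr$ and $\mb$ is then connected to $x$ or $y$. One of the last two paths also survives, and connects such a vertex to
$s$ or $t$.
\end{proof}

Lemmas~\ref{lem:square} and~\ref{lem:track} share a last argument, which we state once. We consider \emph{items}, grouped
into \emph{runs} along $R$ and along $B$, in one of two ways:
\begin{itemize}
\item items are rungs, and a run consists of the two rungs of a visit; or
\item items are the visits whose type is in a given track, and a run consists of the items of a block.
\end{itemize}
If $\kappa$ is an item of $R$, we denote by $R^+(\kappa)$ and $R^-(\kappa)$ the next and the previous item in its run. We use
the same notation for $B$. Whether these items exist depends only on the image of $\kappa$ in $\Gamma$.

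\begin{lemma}
\label{lem:zip}
Assume that every item $\kappa$ common to $R$ and $B$ satisfies the following conditions:
\begin{enumerate}
\item[(a)] if $R^+(\kappa)\neq B^+(\kappa)$, then $B^+(\kappa)$ is an item of $R$ located after $\kappa$;
\item[(b)] if $R^-(\kappa)\neq B^-(\kappa)$, then $R^-(\kappa)$ is an item of $B$.
\end{enumerate}
Then $R^+(\kappa)=B^+(\kappa)$ and $R^-(\kappa)=B^-(\kappa)$ for every common item $\kappa$, whenever these items exist.
\end{lemma}

\begin{proof}
Call \emph{fork} a common item $\kappa$ such that $R^+(\kappa)\neq B^+(\kappa)$. If a common item $\lambda$ satisfies
$R^-(\lambda)\neq B^-(\lambda)$, then $R^-(\lambda)$ is common by (b). It is a fork, since $\lambda$ follows it on $R$ but
not on $B$. Hence, it suffices to prove that there is no fork.

Otherwise, let $\kappa$ be the last fork on $R$, and let $\lambda=B^+(\kappa)$. By (a), $\lambda$ is a common item located
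after $\kappa$ on $R$. Since $\lambda\neq R^+(\kappa)$, the item $R^-(\lambda)$ is also located after $\kappa$, and it differs
from $B^-(\lambda)=\kappa$. It is therefore a later fork, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
By Lemma~\ref{lem:rung}, it suffices to check conditions (a) and (b) when items are rungs. Let $\kappa$ be a common rung. Let
$r_1r_2r_3r_4$ and $b_2b_1b_4b_3$ be the visits of $R$ and $B$ that contain it, where $r_i$ and $b_i$ are corners $i$. By
Lemma~\ref{lem:rung}, if one end of a rung of $B$ lies on a red path, then so does the whole rung, and the same holds with colors
exchanged.

\smallskip
(a) Here, $r_1=b_1$ and $r_2=b_2$. Assume that the rung $b_3b_4$ is not on $R[r_3,\mr]$, so that neither of its ends is. Then
$F=r_3,r_2,r_1,b_4,b_3$ is a simple path and a fault (F1). The paths $R[r_3,\mr]$ and $B[b_3,\mb]$ avoid the inner vertices of $F$.
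Lemma~\ref{lem:uncross} applies to them: the only rung that they cut is $b_4b_3$, and $b_3$ is not a common vertex. This yields two
disjoint paths from the ends of $F$ to $\{\mr,\mb\}$.

The path $B'$ avoids $F$, except possibly $r_3$, because $r_1$ and $r_2$ are contacts of $B$ and by Lemma~\ref{lem:merge}. The path
$R'$ avoids $r_1$ and $r_2$. Let $X=R'$ if $b_4$ is not on $R'$. Otherwise, $R'$ goes from $b_3$ to $b_4$, and we let $X=R'[s,b_3]$.
In both cases, $X$ avoids the inner vertices of $F$, and Lemma~\ref{lem:uncross} applies to $X$ and $B'$, since $b_3$ is not on $B'$.
This yields two disjoint paths from $\{s,t\}$ to $\{b_3,\mr,\mb\}$. By Lemma~\ref{lem:relay}, $F$ has no plug, a contradiction.

\smallskip
(b) Here, $r_3=b_3$ and $r_4=b_4$. Assume that the rung $r_1r_2$ is not on $B$, so that neither of its ends is. Then
$F=r_1,r_2,r_3,r_4,b_1$ is a simple path and a fault (F1). The paths $R[s,r_1]$ and $B[t,b_1]$ avoid its inner vertices, and
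Lemma~\ref{lem:uncross} applies to them, since $r_1$ is not on $B$. This yields two disjoint paths from $\{s,t\}$ to the ends of $F$.
Hence, $F$ has no plug, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
We denote by $\kappa_i$ the corner $i$ of a visit $\kappa$. Let $\wt R$ and $\wt R'$ be obtained from $R$ and $R'$ by replacing each
visit $\kappa$ that is shared with a blue path by the edge $\kappa_1\kappa_4$. Let $\wt B$ and $\wt B'$ be obtained from $B$ and $B'$ by
replacing each visit $\kappa$ that is shared with a red path by the edge $\kappa_2\kappa_3$. These four paths lie in $H$. By
Lemma~\ref{lem:square}, the union $\wt R\cup\wt R'$ is disjoint from $\wt B\cup\wt B'$. We check conditions (a) and (b) for a visit
$\kappa$ common to $R$ and $B$.

\smallskip
(a) Let $\pi=R^+(\kappa)$ and $\rho=B^+(\kappa)$. Assume that $\rho$ is not a visit of $R$ located after $\kappa$. By
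Lemma~\ref{lem:square}, none of its corners lies on $R[\kappa_4,\mr]$. Therefore, the concatenation $F$ of
\[
\rho_1\rho_2,\qquad \wt B[\rho_2,\kappa_3],\qquad \kappa_3\kappa_4,\qquad \wt R[\kappa_4,\pi_1]
\]
is a simple path. It is a fault (F3), with ends $\rho_1$ and $\pi_1$. Consider the path $\wt R[\pi_1,\mr]$, and the path
$\rho_1,\rho_4,\rho_3$ followed by $\wt B[\rho_3,\mb]$. They are disjoint, and they avoid the inner vertices of $F$. The paths $\wt R'$
and $\wt B'$ are disjoint too. Each of them avoids the arm of its own color by Lemma~\ref{lem:merge}, and avoids the other arm by
construction. Thus, they also avoid the inner vertices of $F$. By Lemma~\ref{lem:relay}, $F$ has no plug, a contradiction.

\smallskip
(b) Let $\pi=R^-(\kappa)$ and $\rho=B^-(\kappa)$. Assume that $\pi$ is not a visit of $B$, so that none of its corners lies on $B$.
The concatenation $F$ of
\[
\pi_3\pi_4,\qquad \wt R[\pi_4,\kappa_1],\qquad \kappa_1\kappa_2,\qquad \wt B[\kappa_2,\rho_3]
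\]
is a simple path and a fault (F3), with ends $\pi_3$ and $\rho_3$. Consider the path $\wt R[s,\pi_1]$ followed by $\pi_1,\pi_2,\pi_3$,
and the path $\wt B[t,\rho_3]$. They are disjoint, and they avoid the inner vertices of $F$. Hence, $F$ has no plug, a contradiction.

\smallskip
Both conditions hold, and Lemma~\ref{lem:zip} gives the result.
\end{proof}

\end{document}
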